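\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{counterex}[teo]{Counterexample}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Om}{\Omega}
\newcommand{\mA}{\mathcal A}
\newcommand{\mX}{\mathcal X}
\newcommand{\mF}{\mathcal F}
\newcommand{\mM}{\mathcal M}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[$\Gamma$-compactness for functionals depending on vector fields]{$\Gamma$-compactness for functionals depending on vector fields. Linear growth, nonconvex integrands and rough coefficients}
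\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=(X_1,\dots,X_m)$ be an arbitrary family of locally Lipschitz vector fields. The $\Gamma$-compactness theorem for integral functionals depending on $X$ is known for scalar functions and growth $p>1$. We extend it to the whole range $1\le p<\infty$, to nonconvex integrands and to vector-valued maps. For $p=1$ the $\Gamma$-limit is represented on all of $BV_X$, singular part included. Nonconvex vectorial integrands with linear growth require a uniform recession condition, and a counterexample shows that it cannot be omitted. For $p>1$ and convex integrands, the vector fields need only be bounded with divergence in $L^{p'}$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the $\Gamma$-convergence in $L^p(\Om;\R^N)$, $1\le p<\infty$, of sequences of functionals
\begin{equation}\label{Fh}
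F_h(u,A):=\begin{cases}\int_A f_h(x,Xu)\,dx&\text{if }u\in W^{1,p}_X(A)\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Here $\Om\subset\R^n$ is bounded and open, $A$ ranges over the class $\mA$ of open subsets of $\Om$, and $X=(X_1,\dots,X_m)$ is a family of vector fields
\[
X_j=\sum_{i=1}^n c_{ji}(x)\,\partial_i ,\qquad C(x):=[c_{ji}(x)].
\]
The $X$-gradient $Xu$ takes values in $\M:=\R^{N\times m}$.

Fix constants $0<c_0\le c_1$ and an integrable Borel function $a:\Om\to[0,\infty)$. We denote by $I_p$ the class of Borel functions $f:\Om\times\M\to[0,\infty)$ such that
\begin{itemize}
\item[$(I_1)$] $c_0|\eta|^p\le f(x,\eta)\le a(x)+c_1|\eta|^p$ for all $x\in\Om$, $\eta\in\M$.
\end{itemize}
An integrand is called convex, or homogeneous, if it is convex, or positively $1$-homogeneous, in $\eta$. Neither property is part of the definition of $I_p$. In some statements a sequence $(f_h)_h\subset I_p$ will satisfy one of the following conditions, where $p'$ is the conjugate exponent of $p$:
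\begin{itemize}
\item[$(I_2)$] there is $L>0$ such that, for all $h,x,\eta,\zeta$,
\[
|f_h(x,\eta)-f_h(x,\zeta)|\le L\,(a(x)+|\eta|^p+|\zeta|^p)^{1/p'}|\eta-\zeta|;
\]
\item[$(I_3)$] $p=1$, and there are homogeneous functions $f_h^\infty$ such that for every $\eps>0$ there is $a_\eps\in L^1(\Om)$ with
\[
|f_h(x,\eta)-f_h^\infty(x,\eta)|\le\eps|\eta|+a_\eps(x)\quad\text{for all }h,x,\eta.
\]
\end{itemize}
Convex integrands in $I_p$ always satisfy $(I_2)$.

Maione, Pinamonti and Serra Cassano \cite{MPSC1} proved that, up to a subsequence, the functionals \eqref{Fh} $\Gamma$-converge to a functional of the same form. They assume that $p>1$, $N=1$, the integrands are convex, and the vector fields are Lipschitz and linearly independent outside a closed null set. Convergence of minimizers was studied in \cite{MPSC2}, and integrands depending also on $u$ in \cite{EPV,EV}. Verzellesi \cite{V1} removed the linear independence condition, and Maione, Paronetto and Verzellesi \cite{MPV} treated two classes of vector fields varying with $h$; see \cite{V2} for a survey. These works concern scalar functions and Lipschitz vector fields, and they represent the limit on Sobolev functions. The representation is obtained from the Euclidean theorem of Buttazzo and Dal Maso \cite{BuDM} and from the density of smooth functions.

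For $p=1$ the domain of the $\Gamma$-limit is the space $BV_X$ of \cite{FSSC,GN}, in which smooth functions are not dense. The formula to be expected is
\begin{equation}\label{BVform}
F(u,A)=\int_A f\Big(x,\frac{dXu}{d\mu}\Big)\,d\mu+\int_A g\Big(x,\frac{dX^su}{d|X^su|}\Big)\,d|X^su|,
\end{equation}
where $\mu$ is a finite measure independent of $u$, $X^su$ is the singular part of $Xu$ with respect to $\mu$, and $g$ is homogeneous. For the Euclidean gradient $D$ and scalar convex functionals, it is due to Bouchitt\'e and Dal Maso \cite{BDM}. The Euclidean theory relies on the fine structure of $BV$ functions. No such structure theory is available for a general $X$, nor is there a Poincar\'e inequality or a compact embedding.

Our assumption on the vector fields is the following.

\begin{defi}
For $p>1$, the family $X$ is \emph{$p$-admissible} if $c_{ji}\in L^\infty_{\rm loc}(\Om)$ and $\dive X_j\in L^{p'}_{\rm loc}(\Om)$ for all $i,j$. It is \emph{$1$-admissible} if the $c_{ji}$ are locally Lipschitz. It has the \emph{Meyers--Serrin property} (MS) if $C^1(\Om)\cap W^{1,p}_X(\Om)$ is dense in $W^{1,p}_X(\Om)$.
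\end{defi}

Property (MS) holds for locally Lipschitz coefficients, and also for coefficients in $L^\infty_{\rm loc}\cap W^{1,\max\{p,p'\}}_{\rm loc}$ (Proposition \ref{approx}). No rank or bracket condition is imposed, and $m>n$ is allowed.

Let $X$ be $p$-admissible and $(f_h)_h\subset I_p$. We prove the following results (see Theorems \ref{main1} and \ref{mainp}).
\begin{itemize}
\item Let $p=1$, and let either $N=1$ or the $f_h$ be convex. Then a subsequence of \eqref{Fh} $\Gamma$-converges to a functional with domain $BV_X$ of the form \eqref{BVform}, where $f\in I_1$ is convex and $g$ is its recession function.
\item Let $p=1$ and assume $(I_3)$. Then \eqref{BVform} holds for every $N$, without convexity, and with $\mu$ equal to the Lebesgue measure.
\item Without $(I_3)$, formula \eqref{BVform} may fail for $N=2$ and $X=D$, however $\mu$, $f$ and $g$ are chosen (Counterexample \ref{cex}).
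\item Let $p>1$ and assume either (MS) or $(I_2)$. Then, for every $N$, a subsequence $\Gamma$-converges to a functional of the form \eqref{Fh} with integrand in $I_p$. In particular, for convex integrands the coefficients of $X$ may be discontinuous and (MS) may fail.
\end{itemize}
The positive results extend to vector fields varying with $h$, in a class which contains those of \cite{MPV} (Theorem \ref{moving}). They rest on two integral representation theorems. One of them, Theorem \ref{reprBV}, characterizes the lower semicontinuous local functionals of the form \eqref{BVform}. As far as we know, its nonconvex part is new even for $X=D$: the representation of the Cantor part in \cite[Theorem 3.12]{BFM} requires a continuity condition with respect to translations in $x$.

The proof for $p=1$ has three steps.

\smallskip
\noindent{\bf 1st step.} A linear functional of Anzellotti type \cite{An} acts on all the measures $Xu$, $u\in BV_X$, through a single Borel field (Lemma \ref{keylemma}). The Euclidean pointwise formulas for Anzellotti's pairing use traces and blow-ups (see \cite{CCDM}). We use instead a law of large numbers for martingale differences.

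\smallskip
\noindent{\bf 2nd step.} By duality, a convex functional is a countable supremum of affine functionals of this type (Lemma \ref{sandwich}). The use of duality and of the auxiliary measure $\mu$ comes from \cite{BDM}.

\smallskip
\noindent{\bf 3rd step.} A homogeneous singular part is a countable infimum of convex majorants. Lower semicontinuity allows us to replace each majorant by its relaxation, to which the 2nd step applies.

\smallskip
The absolutely continuous part, and the case $p>1$, follow from a separability argument that makes no use of a Euclidean integrand.

For the relaxation of $\int f(|Du|)$ in doubling metric spaces with a Poincar\'e inequality, see \cite{HKLL}. We do not treat non-Lipschitz vector fields when $p=1$, nor the case where both (MS) and $(I_2)$ fail when $p>1$.

\section{Vector fields and function spaces depending on vector fields}

\subsection{Notation and definitions}
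From now on $X$ is $p$-admissible, and functions $u,v$ are $\R^N$-valued. The space $\M$ carries the Euclidean scalar product and norm. For $p=1$, factors raised to the power $1/p'$ are equal to $1$. We write $\Ln$ for the Lebesgue measure on $\Om$ and $\rho_\eps$ for a standard mollifier supported in $B(0,\eps)$.

For $\psi\in C_c^\infty(A;\M)$ with columns $\psi_1,\dots,\psi_m$, set
\[
X^*\psi:=-\sum_{j=1}^m\big(X_j\psi_j+(\dive X_j)\psi_j\big)\in L^{p'}(A).
\]
For $u\in L^p(A)$, $Xu$ is the distribution $\psi\mapsto\int_Au\cdot X^*\psi\,dx$. It agrees with the pointwise $X$-gradient if $u$ is locally Lipschitz. The space $W^{1,p}_X(A)$ consists of the $u\in L^p(A)$ with $Xu\in L^p(A;\M)$, and has the graph norm. The space $BV_X(A)$ consists of the $u\in L^1(A)$ for which $Xu$ is a finite measure. We put
\[
\mX(A):=\begin{cases}W^{1,p}_X(A)&\text{if }p>1\\ BV_X(A)&\text{if }p=1,\end{cases}
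\qquad
\Psi(u,A):=\begin{cases}\int_A|Xu|^p\,dx&\text{if }p>1\\ |Xu|(A)&\text{if }p=1,\end{cases}
\]
with $\Psi(u,A):=\infty$ if $u\notin\mX(A)$. For $u\in L^p(\Om)$, membership in these spaces refers to $u|_A$. Since
\begin{equation}\label{dual}
\Psi(u,A)^{1/p}=\sup\Big\{\int_Au\cdot X^*\psi\,dx:\ \psi\in C^\infty_c(A;\M),\ \|\psi\|_{L^{p'}}\le1\Big\},
\end{equation}
$\Psi$ is lower semicontinuous (lsc) in $u$ and inner regular in $A$. For smooth scalar $\vf$,
\begin{equation}\label{leibniz}
X(\vf u)=\vf\,Xu+u\otimes X\vf .
\end{equation}
Hence, if $A'\Subset A$, each function in $\mX(A)$ agrees on $A'$ with a compactly supported function in $\mX(\Om)$. The same is true of $W^{1,1}_X$.

We denote by $\mM$ the space of finite $\M$-valued Borel measures on $\Om$. For a homogeneous Borel function $g$ and $\lambda\in\mM$, we write $g(x,\lambda):=g(x,d\lambda/d|\lambda|)\,|\lambda|$.

The symbols $\bigvee$ and $\bigwedge$ stand for suprema and infima in the lattice of finite signed measures. The supremum of a family exists if the values on $\Om$ of the suprema of its finite subfamilies are bounded above. These operations commute with the Lebesgue decomposition. For countable families they are computed pointwise on densities.

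\subsection{Approximation by regular functions}
We use the commutator lemma of Friedrichs and DiPerna--Lions \cite[Lemma II.1]{DL}: if $c_{ji}\in W^{1,q}_{\rm loc}$, $u\in L^r_{\rm loc}$ and $1/s=1/q+1/r\in(0,1]$, then
\begin{equation}\label{comm}
X(\rho_\eps*u)-\rho_\eps*Xu\to0\quad\text{in }L^s_{\rm loc}.
\end{equation}
For scalar functions, part (i) below is due to \cite{FSSC,GN}.

\begin{prop}\label{approx}
\begin{itemize}
\item[(i)] If $X$ is locally Lipschitz, then it has {\rm(MS)} for every $p$. Moreover, for $u\in BV_X(A)$ there are $u_k\in C^\infty(A)\cap W^{1,1}_X(A)$ with $u_k\to u$ in $L^1(A)$ and $\int_A|Xu_k|\,dx\to|Xu|(A)$.
\item[(ii)] If $X$ is locally Lipschitz, $u\in BV_X(\Om)$, and $u^T$ is obtained by truncating each component at $\pm T$, then $u^T\in BV_X(\Om)$ and $|X(u-u^T)|(\Om)\to0$ as $T\to\infty$.
\item[(iii)] If $p>1$ and $c_{ji}\in L^\infty_{\rm loc}\cap W^{1,\max\{p,p'\}}_{\rm loc}$, then $X$ has {\rm(MS)}.
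\end{itemize}
\end{prop}

\begin{proof}
(i) Let $(\vf_i)_i\subset C_c^\infty(A)$ be a locally finite partition of unity and put $v:=\sum_i\rho_{\eps_i}*(\vf_iu)$. We use \eqref{leibniz}, \eqref{comm} with $q=\infty$, and $\sum_iX\vf_i=0$. For small $\eps_i$, the $L^p$ norms of $v-u$ and of $Xv-\sum_i\rho_{\eps_i}*(\vf_iXu)$ are then as small as we wish. This gives (MS). Together with the lower semicontinuity of $\Psi$, it also gives the second claim.

(ii) We may assume that $u$ is scalar. For $u_k$ as in (i) we have $|Xu_k^T|+|X(u_k-u_k^T)|=|Xu_k|$ a.e. Hence
\[
|Xu^T|(\Om)+|X(u-u^T)|(\Om)\le|Xu|(\Om)\le\liminf_{S\to\infty}|Xu^S|(\Om),
\]
and the claim follows.

(iii) By \eqref{comm} with $(q,r)=(p',p)$, the chain rule $X\beta(w)=\beta'(w)Xw$ holds for scalar $w\in W^{1,p}_X(\Om)$ and $\beta\in C^1(\R)$ with bounded derivative. Taking $\beta(t)=T\arctan(t/T)$, we see that bounded functions are dense. For bounded functions, argue as in (i) with $(q,r)=(p,\infty)$.
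\end{proof}

\begin{oss}
Admissibility for $p>1$ does not imply (MS). Indeed (MS) implies the chain rule, which fails for the bounded divergence-free space-time field of \cite{De}.
\end{oss}

\section{Integral representation of local functionals depending on vector fields}

Let $\mF_p$ be the class of functionals $F:L^p(\Om)\times\mA\to[0,\infty]$ such that, for all $u$ and $A$:
\begin{itemize}
\item[(a)] $F(u,A)$ depends only on $u|_A$;
\item[(b)] $F(u,\cdot)$ is the restriction to $\mA$ of a Borel measure $F_u$;
\item[(c)] $F(\cdot,A)$ is lsc in $L^p(\Om)$;
\item[(d)] $F(u+c,A)=F(u,A)$ for $c\in\R^N$;
\item[(e)] $c_0\Psi(u,A)\le F(u,A)\le\int_Aa\,dx+c_1\Psi(u,A)$.
\end{itemize}
We call $F$ convex if each $F(\cdot,A)$ is convex on $\mX(\Om)$.

For $u\in\mX(\Om)$ the measure $F_u$ is finite, so inequalities on open sets extend to Borel sets. By (a), (b) and \eqref{leibniz}, a representation formula valid for all $u\in\mX(\Om)$ and $A\in\mA$ also holds for $u\in\mX(A)$: apply it on $A'\Subset A$ and let $A'\uparrow A$. We shall therefore prove such formulas only on $\mX(\Om)$.

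\subsection{Lipschitz dependence on the $X$-gradient}
The basic estimate is
\begin{equation}\label{Lip}
F(u+v,A)\le F(u,A)+L\Big(\int_Aa\,dx+\Psi(u,A)+\Psi(v,A)\Big)^{1/p'}\Psi(v,A)^{1/p}
\end{equation}
for all $u,v\in\mX(\Om)$ and $A\in\mA$. We obtain it from a variant of the zig-zag lemma \cite[Lemma 20.2]{DM}, with oscillations along the level sets of a $C^1$ function.

\begin{lem}\label{zigzag}
Let $X$ have {\rm(MS)} and let $F\in\mF_p$. Then \eqref{Lip} holds with $L=L(p,N,c_1)$. If $N=1$, then $F(\cdot,A)$ is convex on $W^{1,p}_X(A)$ for every $A\in\mA$.
\end{lem}

\begin{proof}
{\bf 1st step.} Let $u\in\mX(\Om)$, let $e\in\R^N$ be a unit vector, and let $w\in C^1(\Om)\cap W^{1,p}_X(\Om)$ be scalar. We claim that, for $0<t<1$,
\begin{equation}\label{rankone}
F(u+twe,A)\le(1-t)F(u,A)+tF(u+we,A).
\end{equation}
Fix $\delta>0$. Choose a continuous $1$-periodic $\gamma:\R\to[0,1]$ with mean $t$ such that, if $U_i$ is the interior of $\{\gamma=i\}$ for $i=0,1$ and $U_2:=\R\setminus(U_0\cup U_1)$, then $|U_2\cap[0,1]|\le\delta$. Necessarily $|U_1\cap[0,1]|\le t$ and $|U_0\cap[0,1]|\le1-t$. For $k\in\mathbb N$ and $s\in[0,1]$ put
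\[
u_{k,s}:=u+e\int_0^{w}\gamma(kr+s)\,dr,\qquad O_i:=\{x\in A:\ kw(x)+s\in U_i\}.
\]
Then $|u_{k,s}-u-twe|\le1/k$. Since $|X(u_{k,s}-u)|\le|Xw|$, by (e) there is a finite measure $\kappa$, independent of $k,s,\delta$, with $F_{u_{k,s}}\le\kappa$.

On the open sets $O_0$ and $O_1$, the functions $u_{k,s}-u$ and $u_{k,s}-u-we$ respectively are locally constant. So (a), (b) and (d) give
\[
F(u_{k,s},A)\le F_u(O_0)+F_{u+we}(O_1)+\kappa(O_2).
\]
By Fubini's theorem, the mean over $s$ of the right-hand side is at most $(1-t)F(u,A)+tF(u+we,A)+\delta\kappa(\Om)$. Choose $s=s_k$ for which the right-hand side does not exceed its mean. Letting $k\to\infty$, using (c), and then letting $\delta\to0$, we get \eqref{rankone}.

{\bf 2nd step.} By \eqref{rankone}, for $T\ge1$,
\[
F(u+we,A)\le F(u,A)+T^{-1}F(u+Twe,A).
\]
Let $R:=(\int_Aa\,dx)^{1/p}+\Psi(u,A)^{1/p}+\Psi(we,A)^{1/p}$. Take $T:=R/\Psi(we,A)^{1/p}$, or let $T\to\infty$ if $\Psi(we,A)=0$. By (e),
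\[
F(u+we,A)\le F(u,A)+(1+2^pc_1)R^{p-1}\Psi(we,A)^{1/p}.
\]
Changing one component at a time, we obtain \eqref{Lip} for $v\in C^1(\Om)\cap W^{1,p}_X(\Om)$.

If $p>1$, the general case follows from (MS) and (c). If $p=1$, approximate $v$ on $\Om$ by $v_k$ as in Proposition \ref{approx}(i). For $A'\Subset A$, lower semicontinuity on $\Om\setminus\overline{A'}$ gives $\limsup_k|Xv_k|(A')\le|Xv|(\overline{A'})$. Thus $F(u+v,A')\le F(u,A)+L|Xv|(A)$, and we let $A'\uparrow A$.

Finally, by \eqref{Lip} each $F(\cdot,A')$ is continuous on $W^{1,p}_X(\Om)$. If $N=1$, it is convex there by \eqref{rankone} and (MS). Cutting off and letting $A'\uparrow A$ gives the last claim.
\end{proof}

\subsection{Integral representation in $W^{1,p}_X$}

\begin{teo}\label{reprW}
Let $p>1$ and let $F\in\mF_p$ satisfy \eqref{Lip}, as is the case under {\rm(MS)}. Then there is $f\in I_p$, satisfying the inequality in $(I_2)$, such that
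\[
F(u,A)=\int_Af(x,Xu)\,dx\qquad\text{for all }A\in\mA,\ u\in W^{1,p}_X(A).
\]
If $F$ is convex, then $f$ can be chosen convex.
\end{teo}

The theorem follows from a lemma that will also serve for $p=1$.

\begin{lem}\label{separable}
Let $1\le p<\infty$, let $\mu$ be a finite Borel measure on $\Om$, and let $u\mapsto\eta_u$ be a linear map from a vector space $\mathcal V$ to $L^p(\mu;\M)$. Let $\theta_u$ be Borel functions such that, for all $u,v\in\mathcal V$, we have $\mu$-a.e.
\begin{gather*}
c_0|\eta_u|^p\le\theta_u\le a+c_1|\eta_u|^p,\\
|\theta_u-\theta_v|\le L(a+|\eta_u|^p+|\eta_v|^p)^{1/p'}|\eta_u-\eta_v|.
\end{gather*}
Then there is $f\in I_p$, satisfying the inequality in $(I_2)$, with $\theta_u=f(\cdot,\eta_u)$ $\mu$-a.e.\ for every $u$. If $u\mapsto\theta_u$ is convex, so is $f$.
\end{lem}

\begin{proof}
Since $L^p(\mu;\M)$ is separable, there is a countable $\mathbb Q$-linear subspace $\mathcal D\subset\mathcal V$ whose image is dense in the image of $\mathcal V$. Fix Borel representatives. Outside one Borel $\mu$-null set $Z$, the map $u\mapsto\eta_u(x)$ is $\mathbb Q$-linear on $\mathcal D$ and the assumed inequalities hold for all $u,v\in\mathcal D$. In the convex case we include the convexity inequalities with rational weights.

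For $x\notin Z$, the closure $V(x)$ of $\{\eta_u(x):u\in\mathcal D\}$ is a linear subspace of $\M$. The orthogonal projection $P(x)$ onto $V(x)$ is Borel in $x$, because
\[
P(x)\eta\cdot\eta=|\eta|^2-\inf_{u\in\mathcal D}|\eta-\eta_u(x)|^2.
\]
The assignment $\eta_u(x)\mapsto\theta_u(x)$, $u\in\mathcal D$, is well defined. It extends by continuity to a function $f_0(x,\cdot)$ on $V(x)$ which satisfies the same inequalities. The function
\[
f_0(x,P(x)\eta)=\lim_{k\to\infty}\inf\{\theta_u(x):\ u\in\mathcal D,\ |\eta_u(x)-P(x)\eta|<1/k\}
\]
is Borel in $(x,\eta)$. Set
\[
f(x,\eta):=\max\{f_0(x,P(x)\eta),\,c_0|\eta|^p\}\quad\text{if }x\notin Z,
\]
and $f(x,\eta):=c_0|\eta|^p$ if $x\in Z$. Then $f$ has the required structure, and $\theta_u=f(\cdot,\eta_u)$ outside $Z$ for $u\in\mathcal D$. For general $u$, take $u_k\in\mathcal D$ with $\eta_{u_k}\to\eta_u$ $\mu$-a.e. Then $\theta_{u_k}\to\theta_u$ $\mu$-a.e., and the identity passes to the limit.
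\end{proof}

\begin{proof}[Proof of Theorem \ref{reprW}]
By (e), $F_u=\theta_u\Ln$ for $u\in W^{1,p}_X(\Om)$. Apply (e) and \eqref{Lip} on balls and use Lebesgue's differentiation theorem. This gives the assumptions of Lemma \ref{separable} with $\mu=\Ln$, $\eta_u=Xu$ and a larger $L$.
\end{proof}

\subsection{Integral representation in $BV_X$}
In this subsection $p=1$, so $X$ is locally Lipschitz. For convex $f$, we write $f^\infty(x,\eta):=\lim_{t\to\infty}f(x,t\eta)/t$.

\begin{teo}\label{reprBV}
Let $F\in\mF_1$.
\begin{itemize}
\item[(i)] If $F$ is convex, there are a finite measure $\mu$, which is the sum of $\Ln$ and a nonnegative singular measure, and a convex $f\in I_1$, such that \eqref{BVform} holds with $g=f^\infty$ for all $A\in\mA$ and $u\in BV_X(A)$.
\item[(ii)] Let $\mu\ge\Ln$ be a finite Borel measure on $\Om$, and let $F_u^s$ be the singular part of $F_u$ with respect to $\mu$. Suppose that
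\begin{equation}\label{hom}
F^s_{tu}=tF^s_u\qquad\text{for all }t>0,\ u\in BV_X(\Om).
\end{equation}
Then there are $f,g\in I_1$, uniformly Lipschitz in $\eta$, with $g$ homogeneous, such that \eqref{BVform} holds for all $A\in\mA$ and $u\in BV_X(A)$. Conversely, \eqref{BVform} implies \eqref{hom}.
\end{itemize}
\end{teo}

The measures $Xu$ are in general not dominated by one $\sigma$-finite measure, so Lemma \ref{separable} does not apply to them. Two further lemmas are needed. The point of the first is that $\sigma$ does not depend on $u$.

\begin{lem}\label{keylemma}
Let $\ell:\mM\to\R$ be linear with $|\ell(\lambda)|\le L|\lambda|(\Om)$, where $L>0$. Suppose that, for some $w\in L^\infty(\Om;\R^N)$,
\[
\ell(Xu)=\int_\Om w\cdot u\,dx\qquad\text{for all }u\in BV_X(\Om).
\]
Then there is a Borel map $\sigma:\Om\to\M$ with $|\sigma|\le L$ such that
\begin{equation}\label{pairing}
\ell(\vf\,Xu)=\int_\Om\vf\,\sigma\cdot dXu
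\end{equation}
for every $u\in BV_X(\Om)$ and every bounded Borel function $\vf$.
\end{lem}

\begin{proof}
{\bf 1st step.} Let $\sigma_0\in L^\infty(\Om;\M)$ represent $\ell$ on the measures that are absolutely continuous with respect to $\Ln$. We claim that $(\sigma_0,w)$ lies in the $L^1\times L^1$-closure of the convex set
\[
\{(\psi,X^*\psi):\ \psi\in C^\infty_c(\Om;\M),\ |\psi|\le L\}.
\]
Otherwise, by separation, there are $b\in L^\infty(\Om;\M)$ and $u\in L^\infty(\Om;\R^N)$ with
\[
\sup_{|\psi|\le L}\int_\Om(b\cdot\psi+u\cdot X^*\psi)\,dx<\int_\Om(b\cdot\sigma_0+u\cdot w)\,dx .
\]
Since the supremum is finite, $\lambda:=b\Ln+Xu$ belongs to $\mM$ and $u\in BV_X(\Om)$. The inequality then reads $L|\lambda|(\Om)<\ell(\lambda)$, a contradiction.

{\bf 2nd step.} We define $\sigma$. Put $r_0:=1$. Given $r_{k-1}$, choose $\psi_k\in C_c^\infty(\Om;\M)$ with $|\psi_k|\le L$ and
\begin{equation}\label{fast}
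\|\psi_k-\sigma_0\|_{L^1}+\|X^*\psi_k-w\|_{L^1}\le4^{-k}r_{k-1}.
\end{equation}
Then choose an integer power of two $r_k\le r_{k-1}/2$ with $r_k\,{\rm Lip}(\psi_k)\le1/k$.

Let $K(x)$ be the nonempty compact set of cluster points of the means
\[
s_k(x):=\frac{\psi_1(x)+\dots+\psi_k(x)}k .
\]
For each $\eta$, the function $\dist(\eta,K(x))=\liminf_k|\eta-s_k(x)|$ is Borel in $x$. By the Kuratowski--Ryll-Nardzewski selection theorem \cite[Theorem 12.13]{Ke}, there is a Borel map $\sigma$ with $\sigma(x)\in K(x)$ for every $x$.

{\bf 3rd step.} Let $u\in BV_X(\Om)$ be bounded and compactly supported. Write $Xu=\nu\omega$ with $\omega:=|Xu|$ and $|\nu|=1$. By the duality of $L^1(\omega)$ and $L^\infty(\omega)$, there is $\theta$ with $|\theta|\le L$ such that $\ell(\vf Xu)=\int\vf\theta\,d\omega$ for all $\vf\in L^1(\omega)$. Put
\[
d_k:=\psi_k\cdot\nu-\theta,\qquad\text{so that }|d_k|\le2L.
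\]
We shall prove that
\begin{equation}\label{lln}
\frac{d_1+\dots+d_k}{k}\to0\qquad\omega\text{-a.e.}
\end{equation}
This gives $\sigma\cdot\nu=\theta$ $\omega$-a.e., that is, \eqref{pairing} for this $u$.

For $\vf\in C^\infty(\R^n)$, \eqref{leibniz} yields
\[
\int\vf\,d_k\,d\omega=\int_\Om\vf\,u\cdot(X^*\psi_k-w)\,dx-\int_\Om(u\otimes X\vf)\cdot(\psi_k-\sigma_0)\,dx .
\]
By \eqref{fast}, with a constant $C_u$ independent of $k$ and $\vf$,
\begin{equation}\label{weak}
\Big|\int\vf\,d_k\,d\omega\Big|\le C_u\,4^{-k}r_{k-1}\big(\|\vf\|_\infty+\|D\vf\|_\infty\big).
\end{equation}

For $z\in[0,1]^n$, let $\mathcal Q_k$ be the partition of $\R^n$ into the cubes $z+r_k(i+[0,1)^n)$, $i\in\mathbb Z^n$. These partitions are nested and generate the Borel sets. Let $N_k$ be the set of points at distance at most $\delta_k:=2^{-k}r_{k-1}$ from the faces of $\mathcal Q_{k-1}$. By Fubini's theorem, the mean of $\omega(N_k)$ over $z$ is at most $2n2^{-k}\omega(\Om)$. We can therefore fix $z$ such that $\sum_k\omega(N_k)<\infty$.

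Let $E_k$ be the conditional expectation on $\mathcal Q_k$ with respect to $\omega$, and split
\[
d_k=E_{k-1}d_k+(d_k-E_kd_k)+(E_kd_k-E_{k-1}d_k).
\]

For the first term, let $\chi_k:={\rm sign}(E_{k-1}d_k)$, set equal to $0$ on $\omega$-null cubes, and let $\vf:=\rho_{\delta_k}*\chi_k$. Then $|\vf|\le1$, $|D\vf|\le C/\delta_k$, and $\vf=\chi_k$ outside $N_k$. By \eqref{weak},
\[
\int|E_{k-1}d_k|\,d\omega=\int\chi_k\,d_k\,d\omega\le C_u'\,2^{-k}+4L\,\omega(N_k).
\]
The right-hand side is summable, so $E_{k-1}d_k\to0$ $\omega$-a.e.

For the second term, $\psi_k$ oscillates by at most $\sqrt n/k$ on each cube of $\mathcal Q_k$. Hence
\[
|d_k-E_kd_k|\le L|\nu-E_k\nu|+|\theta-E_k\theta|+\sqrt n/k ,
\]
which tends to $0$ $\omega$-a.e.\ by the martingale convergence theorem.

The third terms are bounded by $4L$ and mutually orthogonal in $L^2(\omega)$. The mean $M_k$ of the first $k$ of them thus satisfies $\int M_k^2\,d\omega\le16L^2\omega(\Om)/k$. It follows that $M_{j^2}\to0$ $\omega$-a.e. Since $|M_k-M_{j^2}|\le16L/j$ for $j^2\le k<(j+1)^2$, we get $M_k\to0$ $\omega$-a.e. This proves \eqref{lln}.

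{\bf 4th step.} Both sides of \eqref{pairing} are continuous functions of the measure $\vf Xu$ in total variation. By Proposition \ref{approx}(ii), \eqref{pairing} extends to all compactly supported $u\in BV_X(\Om)$. By a cut-off it extends to all $u$ when $\vf$ has compact support, and by exhaustion to all $\vf$.
\end{proof}

\begin{lem}\label{sandwich}
Let $G$ be a convex map from $\mM$ to the nonnegative finite measures on $\Om$, such that
\begin{equation}\label{GLip}
|G(\lambda)-G(\lambda')|\le L|\lambda-\lambda'|\qquad\text{as measures}.
\end{equation}
Let $F\in\mF_1$ satisfy $F_u\le G(Xu)$ for all $u\in BV_X(\Om)$. Then there are Borel maps $\sigma_k:\Om\to\M$ with $|\sigma_k|\le L$, and finite signed measures $\tau_k\ge-G(0)$, $k\in\mathbb N$, such that
\[
F_u\le\bigvee_k(\sigma_k\cdot Xu-\tau_k)\le G(Xu)\qquad\text{for all }u\in BV_X(\Om).
\]
If $G-G(0)$ is positively $1$-homogeneous, then one can take $\tau_k=-G(0)$.
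\end{lem}

\begin{proof}
{\bf 1st step.} Let $J(u):=G(Xu)(\Om)$ on $BV_X(\Om)$ and $J:=\infty$ elsewhere. Its lsc envelope $\bar J$ in $L^1(\Om)$ is convex, nonnegative and proper. It is therefore the supremum of its continuous affine minorants. As $L^1(\Om)$ is separable, countably many suffice:
\[
\bar J(u)=\sup_k\Big(\int_\Om w_k\cdot u\,dx-\gamma_k\Big),\qquad w_k\in L^\infty(\Om;\R^N),\ \gamma_k\in\R.
\]
If $Xu=0$, then $J(tu)$ is independent of $t\in\R$, so $\int w_k\cdot u\,dx=0$. Thus $\ell_k(Xu):=\int w_k\cdot u\,dx$ defines a linear functional on a subspace of $\mM$. By the Hahn--Banach theorem for convex majorants, it extends linearly to $\mM$ with
\[
\ell_k(\lambda)\le G(\lambda)(\Om)+\gamma_k .
\]
Replacing $\lambda$ by $t\lambda$ and letting $t\to\pm\infty$ gives $|\ell_k(\lambda)|\le L|\lambda|(\Om)$. Let $\sigma_k$ be the map given by Lemma \ref{keylemma}.

{\bf 2nd step.} Let $u_1,\dots,u_q\in BV_X(\Om)$, let $B_1,\dots,B_q$ be a Borel partition of $\Om$, and put $\lambda:=\sum_i\chi_{B_i}Xu_i$. By \eqref{GLip}, $G(\lambda)=G(Xu_i)$ on $B_i$. Hence
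\[
\sum_i\big(\sigma_k\cdot Xu_i-G(Xu_i)\big)(B_i)=\ell_k(\lambda)-G(\lambda)(\Om)\le\gamma_k .
\]
Therefore
\[
\tau_k:=\bigvee_{u\in BV_X(\Om)}\big(\sigma_k\cdot Xu-G(Xu)\big)
\]
is a finite signed measure, with $\tau_k(\Om)\le\gamma_k$ and $\tau_k\ge-G(0)$. If $G-G(0)$ is homogeneous, then $\tau_k+G(0)$ is the supremum of a cone of measures. Being finite, it vanishes.

The measure $S_u:=\bigvee_k(\sigma_k\cdot Xu-\tau_k)$ now satisfies
\[
S_u\le G(Xu),\qquad S_u(\Om)\ge\sup_k\big(\ell_k(Xu)-\gamma_k\big)=\bar J(u).
\]

{\bf 3rd step.} Take $u_j\in BV_X(\Om)$ with $u_j\to u$ in $L^1(\Om)$ and $J(u_j)\to\bar J(u)$. Along a subsequence, $G(Xu_j)$ converges weakly$^*$ in $\Om$ to a measure $\kappa$ with $\kappa(\Om)\le\bar J(u)$. For $A'\Subset A$, (c) gives
\[
F(u,A')\le\liminf_jG(Xu_j)(A')\le\kappa(A).
\]
Thus $F_u\le\kappa$. For $\vf\in C_c^\infty(\Om)$, by \eqref{pairing} and \eqref{leibniz},
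\[
\int\vf\,\sigma_k\cdot dXu_j=\int\vf\,w_k\cdot u_j\,dx-\ell_k\big((u_j\otimes X\vf)\Ln\big)\to\int\vf\,\sigma_k\cdot dXu .
\]
So the inequality $\sigma_k\cdot Xu_j-\tau_k\le G(Xu_j)$ passes to the limit, and $S_u\le\kappa$. Since $\kappa(\Om)\le\bar J(u)\le S_u(\Om)$, we conclude that $S_u=\kappa\ge F_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reprBV}]
{\bf 1st step.} By Lemma \ref{zigzag}, $F_v\le F_u+L|Xv-Xu|$ for $u,v\in BV_X(\Om)$. If $F$ is convex we may take $L=c_1$: use (e) and let $T\to\infty$ in $F_v\le F_u+T^{-1}F_{u+T(v-u)}$. Define
\[
\Phi(\lambda):=\bigwedge_{u\in BV_X(\Om)}\big(F_u+L|\lambda-Xu|\big),\qquad\lambda\in\mM.
\]
Then $\Phi$ satisfies \eqref{GLip}, and
\begin{equation}\label{Phi}
\Phi(Xu)=F_u,\qquad0\le\Phi(\lambda)\le a\Ln+L|\lambda| .
\end{equation}

{\bf 2nd step.} We prove (i). The expression under the infimum is jointly convex in $(u,\lambda)$, so $\Phi$ is convex. Lemma \ref{sandwich} with $G=\Phi$ gives
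\begin{equation}\label{Fsup}
F_u=\bigvee_k(\sigma_k\cdot Xu-\tau_k),\qquad|\sigma_k|\le c_1,\quad\tau_k\ge-a\Ln .
\end{equation}
Let $\tau_k'$ be the singular part of $\tau_k$ with respect to $\Ln$, and put
\[
\mu:=\Ln+\sum_k\frac{2^{-k}|\tau_k'|}{1+|\tau_k'|(\Om)} .
\]
Write $\tau_k=t_k\mu$, with $t_k$ Borel, finite and $\ge-a$ everywhere. Define
\[
f(x,\eta):=\max\Big\{c_0|\eta|,\ \sup_k\big(\sigma_k(x)\cdot\eta-t_k(x)\big)\Big\}.
\]
Then $f\in I_1$ is convex. Since $-f(x,0)\le t_k(x)<\infty$, at every $x$ we have
\[
f^\infty(x,\eta)=\max\Big\{c_0|\eta|,\ \sup_k\sigma_k(x)\cdot\eta\Big\}.
\]
By (e), we may add $c_0|Xu|$ to the family in \eqref{Fsup}. Computing the supremum on densities with respect to $\mu+|X^su|$ gives \eqref{BVform}.

{\bf 3rd step.} We turn to (ii), where the converse statement is clear. Assume \eqref{hom}. Superscripts $a$ and $s$ refer to the Lebesgue decomposition with respect to $\mu$. Lemma \ref{separable}, with $\eta_u=dXu/d\mu$ and $\theta_u=dF_u/d\mu$, gives the required $f$ with $F_u^a=f(x,dXu/d\mu)\,\mu$. It remains to represent $F_u^s$.

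We have $\Phi(\lambda)^s=\bigwedge_u(F_u^s+L|\lambda^s-X^su|)$. By \eqref{hom}, the map
\[
H(\lambda):=L|\lambda^a|+\Phi(\lambda)^s
\]
is positively $1$-homogeneous. It satisfies \eqref{GLip}, and by \eqref{Phi}
\begin{equation}\label{FH}
F_u\le a\Ln+H(Xu),\qquad H(Xu)^s=F_u^s .
\end{equation}

Fix $\xi\in\M$ with $|\xi|=1$. For finite measures $\omega\ge0$ put $T_\xi\omega:=H(\xi\omega)$. By \eqref{GLip}, the restriction of $H(\lambda)$ to a Borel set depends only on the restriction of $\lambda$. With homogeneity, this gives $T_\xi(\vf\omega)=\vf\,T_\xi\omega$ for simple $\vf\ge0$. By \eqref{GLip} again, the same holds for all bounded Borel $\vf\ge0$.

Writing $\omega_1$ and $\omega_2$ with densities with respect to $\omega_1+\omega_2$, we see that $T_\xi$ is additive. It thus extends linearly to signed measures, with $|T_\xi\omega|\le L|\omega|$.

Let $q_\xi(\eta):=|\eta-(\xi\cdot\eta)^+\xi|$ be the distance from the ray through $\xi$. This function is convex, homogeneous and $1$-Lipschitz, and $(\xi\cdot\eta)^-\le q_\xi(\eta)$. Hence
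\[
|H(\lambda)-T_\xi(\xi\cdot\lambda)|\le\big|H(\lambda)-H(\xi(\xi\cdot\lambda)^+)\big|+T_\xi\big((\xi\cdot\lambda)^-\big)\le2L\,q_\xi(\lambda).
\]
It follows that
\[
G_\xi(\lambda):=T_\xi(\xi\cdot\lambda)+2L\,q_\xi(\lambda)
\]
is convex and homogeneous, satisfies \eqref{GLip} with constant $3L$, and
\begin{equation}\label{HG}
H(\lambda)\le G_\xi(\lambda)\le H(\lambda)+4L\,q_\xi(\lambda).
\end{equation}

{\bf 4th step.} By \eqref{FH} and \eqref{HG}, Lemma \ref{sandwich} applies to $G=a\Ln+G_\xi$, with $\tau_k=-a\Ln$. The Borel function $g_\xi(x,\eta):=\sup_k\sigma_k(x)\cdot\eta$ is homogeneous and $3L$-Lipschitz in $\eta$, and
\[
F_u\le a\Ln+g_\xi(x,Xu)\le a\Ln+G_\xi(Xu).
\]
Taking singular parts, we get
\[
F_u^s\le g_\xi(x,X^su)\le F_u^s+4L\,q_\xi(X^su).
\]
Let $\xi$ range over a countable dense subset of the unit sphere, and put $g_0:=\inf_\xi g_\xi$. Since $\inf_\xi q_\xi\equiv0$, we obtain $F_u^s=g_0(x,X^su)$ for every $u$. By (e), we may replace $g_0$ by $g:=\min\{c_1|\eta|,\max\{c_0|\eta|,g_0\}\}$, which belongs to $I_1$.
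\end{proof}

\section{$\Gamma$-convergence of integral functionals depending on vector fields}

All $\Gamma$-limits are taken in $L^p(\Om)$, and our reference is \cite{DM}. We write $F'(\cdot,A)$ and $F''(\cdot,A)$ for the lower and upper $\Gamma$-limits of $F_h(\cdot,A)$. Recall that $(F_h)_h$ \emph{$\bar\Gamma$-converges} to an increasing, inner regular and lsc functional $F$ if
\[
F''(u,A')\le F(u,A)\le F'(u,A)\qquad\text{for all $u$ and all }A'\Subset A .
\]

\subsection{$\Gamma$-compactness results}

\begin{teo}\label{main1}
Let $p=1$, let $X$ be locally Lipschitz, let $(f_h)_h\subset I_1$, and let $F_h$ be as in \eqref{Fh}. Assume one of the following:
\begin{itemize}
\item[(i)] $N=1$, or every $f_h$ is convex;
\item[(ii)] $(f_h)_h$ satisfies $(I_3)$.
\end{itemize}
Then there is a subsequence along which, for every $A\in\mA$, $F_h(\cdot,A)$ $\Gamma$-converges to a functional $F(\cdot,A)$ given by \eqref{BVform} on $BV_X(A)$ and equal to $\infty$ elsewhere.

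In case {\rm(i)}, $\mu$ is the sum of $\Ln$ and a finite nonnegative singular measure, $f\in I_1$ is convex, and $g=f^\infty$. In case {\rm(ii)}, $\mu=\Ln$, the integrands $f,g\in I_1$ are uniformly Lipschitz in $\eta$, and $g$ is homogeneous.
\end{teo}

\begin{teo}\label{mainp}
Let $p>1$, let $X$ be $p$-admissible, let $(f_h)_h\subset I_p$, and let $F_h$ be as in \eqref{Fh}. Assume either {\rm(MS)} or $(I_2)$. Then there are a subsequence and $f\in I_p$, satisfying the inequality in $(I_2)$, such that for every $A\in\mA$ the functionals $F_h(\cdot,A)$ $\Gamma$-converge to
\[
F(u,A)=\begin{cases}\int_Af(x,Xu)\,dx&\text{if }u\in W^{1,p}_X(A)\\ \infty&\text{otherwise.}\end{cases}
\]
The integrand $f$ can be chosen convex if every $f_h$ is convex, or if $N=1$ and {\rm(MS)} holds.
\end{teo}

We prove both theorems in the following more general form.

\begin{teo}\label{moving}
Let $X^h$ and $X$ be $p$-admissible families, and let the coefficients of the $X^h$ be bounded in $L^\infty_{\rm loc}(\Om)$. Define $F_h$ by \eqref{Fh} with $X^h$ in place of $X$, and let $\Psi_h$ be the functional so obtained for the integrand $|\eta|^p$. Assume that $\Psi_h$ $\bar\Gamma$-converges to $\Psi$.

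Then Theorems \ref{main1} and \ref{mainp} hold with $\bar\Gamma$-convergence in place of $\Gamma$-convergence. Moreover, $F_h(\cdot,A)$ $\Gamma$-converges to $F(\cdot,A)$ for each $A$ such that $\Psi_h(\cdot,A)$ $\Gamma$-converges to $\Psi(\cdot,A)$.
\end{teo}

If $X^h=X$, then $\Psi_h(\cdot,A)$ $\Gamma$-converges to $\Psi(\cdot,A)$ for every $A$. This follows from \eqref{dual} and, for $p=1$, from Proposition \ref{approx}(i). So Theorem \ref{moving} contains Theorems \ref{main1} and \ref{mainp}.

\begin{oss}
Let $X$ have (MS), and let the coefficient matrices $C^h$ be locally equibounded and converge a.e.\ to $C$. Then $\Psi_h$ $\bar\Gamma$-converges to $\Psi$ in each of these cases:
\begin{itemize}
\item[(1)] all the fields are locally Lipschitz and $|C(x)\xi|\le K_h|C^h(x)\xi|$ for all $x,\xi$, with $K_h\to1$;
\item[(2)] the functions $\dive X^h_j$ are bounded in $L^{p'}_{\rm loc}(\Om)$.
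\end{itemize}
The upper bound holds for $C^1$ functions by dominated convergence. It extends to all $u$ by approximation, since upper $\Gamma$-limits are lsc. For the lower bound, in case (1) Proposition \ref{approx}(i) gives $\Psi\le K_h^p\Psi_h$. In case (2), $(X^h)^*\psi\to X^*\psi$ weakly$^*$ in $L^{p'}$ for each test function $\psi$, and we use \eqref{dual}. These two cases contain the classes $\mathcal S_1$ and $\mathcal S_2$ of \cite{MPV}. The latter requires uniform convergence and a uniform Lipschitz bound.
\end{oss}

The first part of the proof is the classical localization method \cite[Chapters 14--19]{DM}.

\begin{prop}\label{local}
Let $X^h$ and $X$ be as in Theorem \ref{moving}, and let $(f_h)_h\subset I_p$ be arbitrary. Then a subsequence of $(F_h)_h$ $\bar\Gamma$-converges to some $F\in\mF_p$, and the last assertion of Theorem \ref{moving} holds.
\end{prop}

\begin{proof}
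{\bf 1st step.} Fix a countable family $\mathcal R\subset\mA$ such that, whenever $A'\Subset A$, some $R\in\mathcal R$ satisfies $A'\Subset R\Subset A$. Every sequence of functionals on a separable metric space has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{DM}. We may thus assume that $F'(\cdot,R)=F''(\cdot,R)$ for all $R\in\mathcal R$. Then $F_h$ $\bar\Gamma$-converges to
\[
F(u,A):=\sup_{A'\Subset A}F''(u,A')=\sup_{A'\Subset A}F'(u,A').
\]
The functional $F$ inherits (a), (c), (d) and superadditivity in $A$ from $F'$. It satisfies (e) by $(I_1)$ and the assumption on $\Psi_h$.

{\bf 2nd step.} We show that
\begin{equation}\label{fund}
F''(u,A'\cup B)\le F''(u,A)+F''(u,B)\qquad\text{for }A'\Subset A,\ B\in\mA .
\end{equation}
Assume that the right-hand side is finite, and let $u_h\to u$ and $v_h\to u$ realize its two terms. Fix open sets $A'\Subset A_1\Subset\dots\Subset A_{k+1}\Subset A$. Take $\vf_i\in C^\infty_c(A_{i+1})$ with $0\le\vf_i\le1$ and $\vf_i=1$ on $A_i$. Put $z_{h,i}:=\vf_iu_h+(1-\vf_i)v_h$ and $S_i:=B\cap(A_{i+1}\setminus A_i)$. By \eqref{leibniz} and $(I_1)$, for large $h$,
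\begin{align*}
F_h(z_{h,i},A'\cup B)\le{}&F_h(u_h,A)+F_h(v_h,B)+C_k\|u_h-v_h\|_{L^p}^p\\
&+C\int_{S_i}\big(a+|X^hu_h|^p+|X^hv_h|^p\big)\,dx,
\end{align*}
where $C_k$ is independent of $h$ and $C=C(p,c_1)$. The sets $S_i$ are disjoint and $c_0>0$. So for some $i=i(h)\le k$ the last term is at most $C'/k$, with $C'$ independent of $h$ and $k$. Letting $h\to\infty$ and then $k\to\infty$ gives \eqref{fund}.

Every open set compactly contained in $A\cup B$ lies in some $A'\cup B'$ with $A'\Subset A''\Subset A$ and $B'\Subset B$. So \eqref{fund} shows that $F(u,\cdot)$ is subadditive. Being also increasing, superadditive and inner regular, it is a measure by the De Giorgi--Letta criterion \cite[Theorem 14.23]{DM}. Thus $F\in\mF_p$.

{\bf 3rd step.} Let $\Psi_h(\cdot,A)$ $\Gamma$-converge to $\Psi(\cdot,A)$. We must show that $F''(u,A)\le F(u,A)$, and by (e) we may assume $\Psi(u,A)<\infty$. Take $v_h\to u$ with $\Psi_h(v_h,A)\to\Psi(u,A)$. For $A_0\Subset A'\Subset A''\Subset A$ and $B:=A\setminus\overline{A_0}$, we have $\limsup_h\Psi_h(v_h,B)\le\Psi(u,A)-\Psi(u,A_0)$. Since $A=A'\cup B$, \eqref{fund} gives
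\[
F''(u,A)\le F''(u,A'')+\int_{A\setminus A_0}a\,dx+c_1\big(\Psi(u,A)-\Psi(u,A_0)\big).
\]
The first term on the right is at most $F(u,A)$. The others tend to $0$ as $A_0\uparrow A$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1}, \ref{mainp} and \ref{moving}]
Let $F\in\mF_p$ be given by Proposition \ref{local}. By (e), $F(u,A)$ is finite exactly when $u\in\mX(A)$. If the $f_h$ are convex, then $F''$ and $F$ are convex.

{\bf 1st case: $p>1$.} Under (MS), Lemma \ref{zigzag} and Theorem \ref{reprW} give the conclusion. Under $(I_2)$ it suffices to check \eqref{Lip}. Let $u,v\in\mX(\Om)$ and $A'\Subset A$. Choose $u_h\to u$ and $v_h\to v$ with
\[
\limsup_hF_h(u_h,A')\le F(u,A),\qquad\limsup_h\Psi_h(v_h,A')\le\Psi(v,A).
\]
By $(I_2)$ and H\"older's inequality, $F_h(u_h+v_h,A')-F_h(u_h,A')$ is at most
\[
C\Big(\int_Aa\,dx+\Psi_h(u_h,A')+\Psi_h(v_h,A')\Big)^{1/p'}\Psi_h(v_h,A')^{1/p}.
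\]
Moreover $c_0\limsup_h\Psi_h(u_h,A')\le\int_Aa\,dx+c_1\Psi(u,A)$. Letting $h\to\infty$ and $A'\uparrow A$ gives \eqref{Lip}.

{\bf 2nd case: $p=1$ and {\rm(i)} holds.} By Theorem \ref{reprBV}(i), it suffices to show that $F$ is convex when $N=1$. Let $\bar F_h(\cdot,A)$ be the lsc envelope of $F_h(\cdot,A)$. Proposition \ref{local}, applied to a constant sequence, shows that $\bar F_h$ belongs to the class $\mF_1$ associated with $X^h$. By Lemma \ref{zigzag}, the functional $\tilde F_h(\cdot,A)$ equal to $\bar F_h(\cdot,A)$ on $W^{1,1}_{X^h}(A)$ and to $\infty$ elsewhere is convex.

We have $\bar F_h\le\tilde F_h\le F_h$, and relaxation does not change upper $\Gamma$-limits \cite[Proposition 6.11]{DM}. So $F''(\cdot,A)$ is the upper $\Gamma$-limit of the convex functionals $\tilde F_h(\cdot,A)$. Hence $F''$ and $F$ are convex.

{\bf 3rd case: $p=1$ and {\rm(ii)} holds.} By $(I_3)$ and $(I_1)$, for $t,\eps>0$,
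\[
f_h(x,t\eta)\le t(1+2\eps/c_0)f_h(x,\eta)+(1+t)a_\eps(x).
\]
Thus $F_{tu}\le t(1+2\eps/c_0)F_u+(1+t)a_\eps\Ln$ for $u\in BV_X(\Om)$. Taking singular parts with respect to $\Ln$ and letting $\eps\to0$, we get $F^s_{tu}\le tF^s_u$. Replacing $(t,u)$ by $(1/t,tu)$ gives \eqref{hom}. Theorem \ref{reprBV}(ii) now applies with $\mu=\Ln$.
\end{proof}

\subsection{Sharpness of the results for linear growth}
In both examples $X=D$ and $a=0$, and $F$ is the $\Gamma$-limit of any subsequence given by Proposition \ref{local}. The first example is a standard concentration effect. It shows that in Theorem \ref{main1}(i) one cannot always take $\mu=\Ln$.

\begin{counterex}
Let $N=1$, $\Om=(-1,1)$ and
\[
f_h(x,\eta):=\max\{|\eta|,\ 2|\eta|-h\chi_{(0,1/h)}(x)\}.
\]
Then $F(t\chi_{(0,1)},\Om)=\max\{t,2t-1\}$ for $t\ge0$. The lower bound follows from the two terms of the maximum. The upper bound follows by interpolating linearly on $(0,1/h)$. If \eqref{BVform} held with $\mu(\{0\})=0$, this function of $t$ would be linear.
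\end{counterex}

For $N=2$ a nonlinear dependence on the jump can occur on uncountably many lines, and no measure $\mu$ accounts for all of them. We need a two-well estimate. Its proof uses the weak $L^1$ argument familiar from the construction of quasiconvex functions with linear growth \cite{Mu}.

\begin{lem}\label{twowell}
Let $B'\subset B\subset\R^2$ be concentric discs of radii $1/4$ and $1/2$, and let $d(\eta):=\min\{|\eta|,|\eta-{\rm Id}|\}$. There are $\delta,C>0$ such that, if $U\in W^{1,1}(B;\R^2)$ and $\int_B|DU|\,dy<\delta$, then
\[
\int_{B'}|DU|\,dy\le C\int_Bd(DU)\,dy .
\]
\end{lem}

\begin{proof}
By density we may assume that $U$ is smooth on $\overline B$. Identify $\R^2$ with $\mathbb C$. Then $|\bar\partial U|\le d(DU)$ and $|\partial U-1|\le|DU-{\rm Id}|$. Let $W:=\{y\in B':|DU-{\rm Id}|<1/2\}$. We have $|DU|\le2$ on $W$ and $|DU|\le4d(DU)$ on $B'\setminus W$. So it suffices to prove that $|W|\le C\int_B|\bar\partial U|\,dy$.

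Let $V$ be the Cauchy transform of $\chi_B\bar\partial U$, and let $U_B$ be the mean of $U$ on $B$. The function $U-U_B-V$ is holomorphic in $B$. Its $L^1(B)$ norm is at most $C\delta$, by Poincar\'e's inequality and the local integrability of the Cauchy kernel. For small $\delta$ we thus have $|\partial U-\partial V|\le1/4$ on $B'$, so $|\partial V|>1/4$ on $W$. Now $\partial V$ is the Beurling transform of $\chi_B\bar\partial U$. This transform is of weak type $(1,1)$ \cite[Chapter 4]{AIM}, which gives the bound on $|W|$.
\end{proof}

\begin{counterex}\label{cex}
Let $n=N=2$ and $\Om=(0,1)^2$. Put $E(r):={\rm diag}(1,(-1)^{\lfloor r\rfloor})$ and
\[
f_h(x,\eta):=|\eta|+K\min\{|\eta|,\ |\eta-hE(hx_2)|\}.
\]
These integrands satisfy $(I_1)$ and $(I_2)$, with $c_0=1$ and $c_1=L=K+1$. \emph{If $K$ is large enough, then $F$ is not of the form \eqref{BVform}, for any $\sigma$-finite measure $\mu$ and any nonnegative Borel functions $f,g$.}
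\end{counterex}

\begin{proof}
For $b\in(0,1)$ and $t>0$, let $u_{b,t}:=(t\chi_{\{x_1>b\}},0)$.

{\bf 1st step: large jumps.} With $y_1:=h(x_1-b)$, put
\[
u_h(x):=\Big(\min\{t,y_1^+\},\ \big(1-\dist(y_1,[0,t])\big)^+\dist(hx_2,2\mathbb Z)\Big).
\]
Then $u_h\to u_{b,t}$ in $L^1(\Om)$. On the strip $\{0<y_1<t\}$ we have $Du_h=hE(hx_2)$. On the two adjacent strips of width $1/h$ we have $|Du_h|\le\sqrt2\,h$, and $Du_h=0$ elsewhere. Hence
\begin{equation}\label{large}
F(u_{b,t},\Om)\le\sqrt2\,(t+2K+2).
\end{equation}

{\bf 2nd step: small jumps.} Let $u_h\in W^{1,1}(\Om;\R^2)$ be a recovery sequence for $F(u_{b,t},\Om)$, and put $U(y):=u_h(y/h)$. For integers $0\le i<h/2$ set
\begin{gather*}
R_i:=(0,h)\times(2i,2i+1),\\
J_i:=(2i+\tfrac38,2i+\tfrac58),\qquad R_i':=(1,h-1)\times J_i .
\end{gather*}
Since $E(y_2)={\rm Id}$ on $R_i$,
\[
F_h(u_h,\Om)\ge\frac1h\sum_ie_i,\qquad e_i:=\int_{R_i}\big(|DU|+K\,d(DU)\big)\,dy .
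\]
The discs of radius $1/4$ centered at $(j/4,2i+1/2)$, $4\le j\le4(h-1)$, cover $R_i'$. The concentric discs of radius $1/2$ lie in $R_i$ and have bounded overlap. If $e_i<\delta$, Lemma \ref{twowell} applies to each of them. So, with an absolute constant $c>0$,
\[
e_i\ge\min\Big\{\delta,\ cK\int_{R_i'}|DU|\,dy\Big\}.
\]

Let $Y_h$ be the set of $x_2\in(0,1)$ such that $\int_{1/h}^{1-1/h}|\partial_1u_h(x_1,x_2)|\,dx_1<t/2$. Along a subsequence, almost every horizontal slice of $u_h$ converges in $L^1$. The lower semicontinuity of the variation then gives $|Y_h|\to0$. Moreover $\int_{R'_i}|DU|\,dy\ge\frac t2|J_i\setminus hY_h|$. If $cKt\le\delta$, it follows that
\[
F_h(u_h,\Om)\ge\frac{cKt}{2h}\sum_i|J_i\setminus hY_h|\ge\frac{cKt}2\Big(\frac18-|Y_h|\Big).
\]
Therefore
\begin{equation}\label{small}
F(u_{b,t},\Om)\ge\frac{cKt}{16}\qquad\text{for }0<t\le\frac{\delta}{cK}.
\end{equation}

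{\bf 3rd step.} Let $K\ge48/c$. By \eqref{small}, $F(u_{b,t},\Om)\ge3t$ for small $t$. By \eqref{large}, $F(u_{b,t},\Om)<3t$ for $t=2K+2$. So $t\mapsto F(u_{b,t},\Om)$ is not linear, for any $b$.

Suppose now that \eqref{BVform} holds. As $\mu$ is $\sigma$-finite, $\mu(\{x_1=b\})=0$ for some $b$. For this $b$, the first integral in \eqref{BVform} equals $F(0,\Om)=0$, and the second is linear in $t$. This is a contradiction.
\end{proof}

\end{document}
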